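\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Describing the solvable radical by conjugates]
{A short proof of the description of the solvable radical by conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin used the
classification of finite simple groups to show that an element of a
finite group lies in the solvable radical if any eight of its
conjugates generate a solvable subgroup. Flavell, Guest and Guralnick
gave a classification-free proof with seven conjugates. We give a
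simpler proof, also with seven. It needs neither Fitting height nor a
minimal counterexample, and one eigenvector takes the place of the
analysis of imprimitive linear groups and primitive permutation
groups. Beyond Baer's theorem on Engel elements, only basic facts
about finite groups and their modules are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

\subsection{Main results}

For elements $x,z$ of a group, put
\[
e_1(x,z)=[x,z]=x^{-1}z^{-1}xz,\qquad e_{n+1}(x,z)=[e_n(x,z),z].
\]
Recall that $z$ is an \emph{Engel element} of $G$ if, for each
$x\in G$, the sequence $e_n(x,z)$ reaches the identity. Such elements
detect the largest nilpotent normal subgroup $F(G)$, by the following
classical result \cite{Ba}, \cite[12.3.7]{Ro}.

\begin{theorem}[Baer] \label{th:baer}
Every Engel element of a finite group $G$ belongs to $F(G)$.
\end{theorem}

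Membership in the solvable radical $R(G)$ can also be tested locally.
By \cite{GKPS}, $g\in R(G)$ exactly when $\langle g,x\rangle$ is
solvable for all $x\in G$. Gordeev, Grunewald, Kunyavski\u{\i} and
Plotkin found a test which involves only conjugates of $g$.

\begin{theorem}[{\cite[Theorem 1.3]{GGKP1}}] \label{th:eight}
Let $G$ be a finite group and $g\in G$. Then $g\in R(G)$ if and only
if $\langle g,g^{a_1},\dots,g^{a_7}\rangle$ is solvable for all
$a_1,\dots,a_7\in G$.
\end{theorem}

Their proof examines the finite simple groups family by family, partly
by computer. The eight conjugates were later reduced to four, which is
optimal, in \cite{GGKP2} and \cite{FGG}; both proofs depend on the
classification. Without the classification, Flavell obtained the bound
ten, and a longer version of the argument gives seven
\cite[Section 3]{FGG}. This last proof is the simplest proof of
Theorem \ref{th:eight} known to us. Our purpose is to give a simpler
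one, with the same constant.

\begin{theorem} \label{th:seven}
Let $G$ be a finite group and $g\in G$. If
$\langle g,g^{a_1},\dots,g^{a_6}\rangle$ is solvable for all
$a_1,\dots,a_6\in G$, then $g\in R(G)$.
\end{theorem}

Conversely, all conjugates of an element of $R(G)$ lie in the solvable
group $R(G)$. So Theorem \ref{th:seven} implies Theorem
\ref{th:eight}. It also implies the next statement, and with it
\cite[Theorem 1.4]{GGKP1}.

\begin{corollary} \label{cor:solv}
A finite group is solvable if any seven elements taken from one
conjugacy class generate a solvable subgroup.
\end{corollary}

We deduce Theorem \ref{th:seven} from a statement about solvable
groups, which requires two definitions.

\begin{defn} \label{def:adm}
A group $A$ containing $g$ is \emph{$g$-admissible} if
$A=\langle g,g^{x_1},\dots,g^{x_4}\rangle$ for some
$x_1,\dots,x_4\in A$.
\end{defn}

The conjugating elements must lie in $A$ itself. Repetitions are
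allowed, so $\langle g\rangle$ is $g$-admissible.

\begin{defn} \label{def:depth}
The \emph{depth} $d(A)$ of a solvable group $A$ is the least $d\ge 0$
such that $A^{(d)}\le Z(A)$. Put $Q(A)=A^{(d-1)}$ if $d=d(A)\ge 1$,
and $Q(A)=A$ if $A$ is abelian.
\end{defn}

The subgroup $Q(A)$ is normal in $A$, and it is nilpotent because its
derived subgroup is central. If $A$ is not abelian, $Q(A)$ is the last
noncentral term of the derived series. Depth does not increase on
passing to a quotient.

\begin{theorem} \label{th:engel}
Let $H$ be a finite solvable group, let $g\in H$, and let $A$ have the
greatest depth among the $g$-admissible subgroups of $H$. Then every
element of $Q(A)$ is an Engel element of $H$.
\end{theorem}

\begin{remark} \label{rem:credit}
The plan of the proof comes from \cite[Section 3]{FGG}. From there we
take the use of an extremal subgroup with five conjugate generators,
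the statement of Proposition \ref{prop:rank}, the comparison of
generating tuples with complements, the lifting of generators through
a minimal preimage, and the choice of a test element inside a subgroup
generated by two conjugates. The simplifications are as follows.

(i) In \cite[Lemma 3.4]{FGG}, the bound of Proposition
\ref{prop:rank} is proved by finding a noncentral abelian normal
subgroup, which requires excluding a case of class two, then passing
to the action on its eigenspaces, and finally counting fixed points in
primitive solvable permutation groups. Here all of this is replaced by
one eigenvector in a commutant.

(ii) The minimal counterexample of \cite[Lemma 3.5]{FGG}, with its
successive reductions, disappears. The module we need is read off from
the chain $H\ge [H,Q]\ge [[H,Q],Q]\ge\cdots$, where $Q=Q(A)$.

(iii) Depth replaces Fitting height. This removes
\cite[Lemmas 3.1, 3.2, 3.7]{FGG}. The noncentrality needed to pass
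from ten conjugates to seven is now part of the definition of $Q(A)$.
\end{remark}

\begin{remark} \label{rem:comm}
The paper \cite{GGKP1} also contains finer results on commutators in
simple groups. They yield a test by seven commutators $[g,b]$,
announced in its abstract and written out in \cite{Nam}. We do not
reprove these results. Theorem \ref{th:seven} gives such a test with
thirteen commutators. Indeed, $[g,x]^y=[g,y]^{-1}[g,xy]$, so $[g,x]$
and any six of its conjugates lie in a subgroup generated by thirteen
commutators $[g,b]$. If all such subgroups are solvable, then $g$ is
central modulo $R(G)$, and hence $g\in R(G)$.
\end{remark}

\subsection{Notation and conventions}

We write $g^x=x^{-1}gx$, and groups act on the right. The derived
series of $A$ is $A=A^{(0)}\ge A'=A^{(1)}\ge\cdots$. Vector spaces are
finite-dimensional, and $\rk$ denotes the rank of a linear map. From
Clifford theory we need only that an irreducible module is completely
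reducible under a normal subgroup.

Section \ref{sec:reduction} derives Theorem \ref{th:seven} from
Theorem \ref{th:engel}. Sections \ref{sec:linear} and \ref{sec:ext}
contain one proposition each, and Theorem \ref{th:engel} is proved in
Section \ref{sec:solv}.

\section{Reduction to solvable groups} \label{sec:reduction}

Assume Theorem \ref{th:engel}, and let $g\in G$ satisfy the hypothesis
of Theorem \ref{th:seven}. The hypothesis passes to $G/R(G)$, so we
may assume that $R(G)=1$, and in particular that $F(G)=1$. Suppose
that $g\ne 1$.

All $g$-admissible subgroups of $G$ are solvable. Choose one, $A$, of
greatest depth, and put $Q=Q(A)$. There are elements $y,z\in A$ with
\[
1\ne z\in Q\cap\langle g,g^y\rangle .
\]
If $A$ is abelian, take $z=g$ and $y=1$. Otherwise $C_A(Q)$ is a
proper normal subgroup of $A$. It does not contain $g$, since the
$A$-conjugates of $g$ generate $A$. So we can take $z=[g,y]\ne 1$ with
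$y\in Q$.

Let $x\in G$ be arbitrary. The subgroup
\[
H=\langle A,\ g^x,\ g^{yx}\rangle
\]
is generated by $g$ and six conjugates of $g$, so it is solvable. It
contains $z$ and $z^x$, and hence $[x,z]=(z^x)^{-1}z$. Since $A$ has
the greatest depth among the $g$-admissible subgroups of $H$, Theorem
\ref{th:engel} gives an $n$ with
\[
e_{n+1}(x,z)=e_n([x,z],z)=1 .
\]
Thus $z$ is an Engel element of $G$. By Theorem \ref{th:baer},
$z\in F(G)=1$, a contradiction. \qed

\section{Solvable linear groups} \label{sec:linear}

\begin{prop}[{cf.\ \cite[Lemma 3.4]{FGG}}] \label{prop:rank}
Let $U$ be a vector space over an algebraically closed field, and let
$A\ne 1$ be an irreducible solvable subgroup of $\GL(U)$. If $A$ is
generated by the $A$-conjugates of an element $g\in A$, then
\[
\dim U\le 4\rk(g-1).
\]
\end{prop}

\begin{proof}
As $g\ne 1$, we may assume that $\dim U>1$. Let $K$ be the last term
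of the derived series of $A$ that acts irreducibly on $U$, and let $E$
be the space of endomorphisms of $U$ commuting with $K'$. Conjugation
gives a representation $\rho\colon A\to\GL(E)$ in which $\rho(K)$ is
abelian.

Under $K'$ the space $U$ is reducible and completely reducible, so $E$
contains a projection onto a proper nonzero subspace. The irreducible
group $A$ cannot commute with this projection. Hence $\rho(A)\ne 1$,
and therefore $\rho(g)\ne 1$.

If $\rho(g)$ centralizes $\rho(K)$, put $c=g$. Otherwise put
$c=[g,k]\in K$, where $k\in K$ is chosen so that $\rho(c)\ne 1$; then
$g(c-1)=(g^k-1)-(g-1)$. In both cases
\[
\rho(c)\ne 1,\qquad \rho(c)\text{ centralizes }\rho(K),\qquad
\rk(c-1)\le 2\rk(g-1).
\]
So $\{e^c-e : e\in E\}$ is a nonzero $\rho(K)$-invariant subspace. It
contains a common eigenvector $f=e^c-e\ne 0$ of the abelian group
$\rho(K)$. For each $k\in K$ the map $fk$ is a scalar multiple of
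$kf$, so the image of $f$ is $K$-invariant, and is therefore all of
$U$. Since $cf=e(c-1)-(c-1)e$, we obtain
\[
\dim U=\rk f\le 2\rk(c-1)\le 4\rk(g-1). \qedhere
\]
\end{proof}

\begin{remark}
Looking at the step of a normal series where a module becomes
reducible is a familiar device in character theory; compare
\cite[Theorem 6.18]{Is}. The constant $4$ is attained by a reflection
in the Weyl group of type $D_4$. This is why the count in the next
section uses five generators.
\end{remark}

\section{Extensions of an irreducible module} \label{sec:ext}

\begin{prop} \label{prop:ext}
Let $X=VA$ be a finite solvable group, where $V$ is a minimal normal
subgroup of $X$ and $A$ is a $g$-admissible subgroup. Suppose that
some nilpotent normal subgroup $Q$ of $A$ does not centralize $V$.
Then $X$ is $g$-admissible.
\end{prop}

\begin{proof}
The group $V$ is elementary abelian, say of order $p^n$, and is an
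irreducible $\F_pA$-module. If $B$ is a subgroup with $VB=X$, then
$V\cap B$ is normal in $X$, so either $B=X$ or $B$ is a complement to
$V$. In particular, we may assume that $A$ is a complement.

Choose a Sylow subgroup $S$ of $Q$ that does not centralize $V$. It is
normal in $A$, so $C_V(S)$ is a proper submodule of $V$, and hence is
trivial. A $p$-group would fix a nonzero vector, so $p\nmid |S|$.

\smallskip
\emph{Step 1. There are at most $p^n$ complements to $V$.}
Let $B$ be one. As $VS$ is normal in $X$, the subgroup $B\cap VS$ is
normal in $B$. It has order $|S|$, so by Sylow's theorem it equals
$S^v$ for some $v\in V$. Now $N_X(S)=AC_V(S)=A$. Therefore
$B\le N_X(S^v)=A^v$, and $B=A^v$.

\smallskip
\emph{Step 2. The rank $r$ of $g-1$ on $V$ is at least $n/4$.}
The operator $\sum_{s\in S}s$ maps $V$ into $C_V(S)$, so it is zero.
On a trivial module it would act as the nonzero scalar $|S|$. Hence
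$A$ acts nontrivially on every composition factor of
$V\otimes\overline{\F}_p$. Apply Proposition \ref{prop:rank} to the
image of $A$ on each factor and add the inequalities. The rank of a
block triangular matrix is at least the sum of the ranks of its
diagonal blocks, so $n\le 4r$.

\smallskip
\emph{Step 3. Counting.}
Let $g_1=g,g_2,\dots,g_5$ be $A$-conjugates of $g$ that generate $A$.
Each $g_i$ has $|V:C_V(g_i)|=p^r$ conjugates under $V$, all in the
coset $Vg_i$. So there are $p^{5r}>p^n$ distinct tuples
\[
(g_1^{v_1},\dots,g_5^{v_5}),\qquad v_i\in V,
\]
and each generates a subgroup $B$ with $VB=X$. A complement meets
every coset of $V$ exactly once, so it contains at most one of these
tuples. By Step 1, some tuple lies in no complement, and hence
generates $X$. Conjugating it by $v_1^{-1}$, we see that $X$ is
$g$-admissible.
\end{proof}

\section{Arbitrary solvable groups} \label{sec:solv}

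\begin{proof}[Proof of Theorem \ref{th:engel}]
Put $d=d(A)$ and $Q=Q(A)$. The subgroups $W_0=H$, $W_{i+1}=[W_i,Q]$
are normalized by $A$ and form a descending chain. It stabilizes at a
subgroup $W$ with $[W,Q]=W$. Since $e_i(x,z)\in W_i$ for $x\in H$ and
$z\in Q$, it is enough to show that $W=1$.

Suppose that $W\ne 1$. Put $X=WA$, and let $L$ be maximal among the
normal subgroups of $X$ properly contained in $W$. Denote images in
$X/L$ by bars. Then $V=\bar W$ is a minimal normal subgroup of
$\bar X=V\bar A$, and $[V,\bar Q]=V$. By Proposition \ref{prop:ext},
$\bar X$ is $\bar g$-admissible.

Next, $d(\bar X)>d$. Indeed, for $i<d$ we have
$\bar Q\le\bar X^{(i)}$, so $V\le\bar X^{(i)}$ implies
$V=[V,\bar Q]\le\bar X^{(i+1)}$. Thus $\bar X^{(d)}$ contains $V$,
which is not central in $\bar X$.

Finally, choose a subgroup $B\le X$ minimal subject to $g\in B$ and
$\bar B=\bar X$. As $\bar X$ is $\bar g$-admissible, there are
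$x_1,\dots,x_4\in B$ such that
$\langle g,g^{x_1},\dots,g^{x_4}\rangle$ maps onto $\bar X$. By
minimality this subgroup is $B$. So $B$ is a $g$-admissible subgroup
of $H$ with $d(B)\ge d(\bar X)>d$, contrary to the choice of $A$.
\end{proof}

By Section \ref{sec:reduction}, this completes the proof of Theorem
\ref{th:seven}, of Theorem \ref{th:eight} and of Corollary
\ref{cor:solv}.

\end{document}
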